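\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\grd}{Gr_d}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vi}{\vskip 0.1in \noindent}

\begin{document}
\title[One Bit Suffices to Verify Planarity Approximately]{One Bit per Vertex Suffices to Verify Planarity Approximately}
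\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elek proved that monotone hyperfinite properties of bounded-degree graphs that are closed under disjoint unions have approximate proof labeling schemes with labels of constant size. Esperet and Norin obtained such schemes for classes of bounded asymptotic dimension, with no degree bound. In both results the label size grows as the error $\eps$ tends to zero. We show that one bit per vertex suffices, for a family of hereditary properties containing both cases. For planar graphs of arbitrary degree the verifier looks to distance $O(1/\eps)$, and both the label size and the order of this distance are optimal. We also prove a converse: a hereditary property of bounded-degree graphs with $n^{o(n)}$ members on $n$ vertices has an approximate scheme with constant-size labels if and only if it is hyperfinite and closed under disjoint unions.
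\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\vi
This paper concerns \textbf{proof labeling schemes} \cite{KKP}, also studied as \textbf{locally checkable proofs} \cite{GS}. A prover writes a label on each vertex of a graph. Each vertex then inspects its labeled neighbourhood of a fixed radius, called the \textbf{horizon}, and accepts or rejects. Labels of constant size are too short to certify planarity exactly \cite{FFP}. Following Censor-Hillel, Paz and Perry \cite{CPP}, one may therefore ask for an \textbf{approximate} scheme with error $\eps$, which has two requirements.
\vi
$\bullet$ A graph with the property has a labeling that every vertex accepts.
\vi
$\bullet$ A graph with such a labeling acquires the property after an $\eps$-fraction of its edges is changed.
\vi
Elek \cite{Elek} constructed approximate schemes with constant-size labels for all monotone hyperfinite properties of bounded-degree graphs that are closed under disjoint unions. Esperet and Norin \cite{EN} did the same for monotone union-closed properties of bounded asymptotic dimension, such as planarity, with no bound on the degrees. Elek's labels store a discretized probability distribution, and those of Esperet and Norin store membership in a long list of vertex sets. Both become longer as $\eps\to0$.
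\vi
\textbf{Our results  } We show that \textbf{a single bit} is enough for every $\eps$ (Theorem~\ref{main}). This holds for all union-closed hereditary properties that are \textbf{coarsely hyperfinite}, a condition that covers the properties of both \cite{Elek} and \cite{EN}. Inside a proper minor-closed class, one bit and horizon $O(1/\eps)$ can be achieved together, and for planarity neither can be improved (Theorem~\ref{horizon}).
\vi
For bounded degrees we then determine the role of the hypotheses. \textbf{Hyperfiniteness is necessary}, unless the property contains very many graphs, and even then it is necessary if all the hereditary union-closed subproperties are to be verified (Theorem~\ref{converse}). Closure under disjoint unions can be dropped when the input graph is connected (Theorem~\ref{connected}).
\vi
\textbf{Related work  } For monotone subclasses of proper minor-closed classes that need not be closed under unions, \cite{EN} gives approximate schemes on connected graphs with horizon $1$, using identifiers and labels of $O(\log n)$ bits. Balliu et al.\ \cite{Balliu} solve locally checkable problems on graphs of subexponential growth with one bit of advice per vertex. The idea of spelling out a label along a path, used in Section~\ref{sparse}, appears in their work. The greedy removal of sets with small boundary in Section~\ref{bounded} is used in \cite{Elek}. Filtser and Fischer \cite{FF} use ordered clusters of this kind to trade label size for horizon in exact schemes.
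\vi
The converse rests on finding large girth inside non-hyperfinite graphs. This is a finite relative of the theorem of Gaboriau and Lyons \cite{GL}; see also \cite{Kun,BFK}. Kun's graphs of large girth \cite{Kun} are Lipschitz subgraphs, whose edges represent short paths, whereas we need induced subgraphs. Our construction with sparse random walks is inspired by Bowen's finitary random interlacements \cite{Bowen}.

\section{Approximate proof labeling schemes}\label{schemes}
\vi
Graphs are finite and simple, and $\grd$ is the class of graphs of maximum degree at most $d$. We write $B_r(x)$ and $B_r(X)$ for the sets of vertices within distance $r$ of a vertex $x$ and of a set $X$. The largest possible size of $B_r(x)$ in a graph of $\grd$ is $N^d_r$. The \textbf{diameter} of a set of vertices is always measured in the metric $d_G$ of the whole graph. We put $[s]=\{1,\dots,s\}$.
\vi
A \textbf{property} is a class of graphs closed under isomorphism. It is \textbf{hereditary} if it is closed under induced subgraphs, \textbf{monotone} if it is closed under all subgraphs, and \textbf{summable} if it is closed under disjoint unions.
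\vi
Let $Q$ be a finite set of labels. A \textbf{proof} on $G$ is a map $V(G)\to Q$. A \textbf{verifier} $\cV$ of horizon $r\ge1$ is an isomorphism-closed set of rooted $Q$-labeled graphs. It \textbf{accepts} a proof if, for every vertex $x$, the labeled graph $G[B_r(x)]$ rooted at $x$ lies in $\cV$. The class of graphs having an accepted proof is $\cL_\cV$. If $|Q|=2$, we speak of a \textbf{one-bit} verifier and call the vertices \textbf{marked} or \textbf{unmarked}. As in \cite{Elek}, the vertices have no identifiers.
\vi
Let $\cP_\eps$ consist of the graphs $H$ that can be turned into a member of $\cP$ by adding and deleting at most $\eps|E(H)|$ edges. This is the normalization of \cite{EN}. In \cite{Elek} the number of changes is compared with $|V(H)|$, which for bounded degrees affects only the constants in our results.

\begin{definition}
A verifier $\cV$ is an \textbf{$\eps$-verifier} for $\cP$ if $\cP\subset\cL_\cV\subset\cP_\eps$. The property $\cP$ is \textbf{verifiable} if it has an $\eps$-verifier for every $\eps>0$. It is \textbf{verifiable with one bit} if all these verifiers can be chosen to be one-bit verifiers.
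\end{definition}
\noindent
Thus ``verifiable'' means verifiable by an approximate proof labeling scheme in constant time, in the terminology of \cite{Elek}. The structural notions in our main theorem are defined in Sections~\ref{hyper} and~\ref{propA}.

\begin{theorem}\label{main}
Every hereditary, summable, coarsely hyperfinite property is verifiable with one bit. In particular, a hereditary summable property is verifiable with one bit if
\begin{enumerate}
\item[(a)] it has bounded degree and is hyperfinite, or
\item[(b)] it has bounded asymptotic dimension, or
\item[(c)] it has bounded expansion and Property A.
\end{enumerate}
\end{theorem}
\noindent
Case (a) contains the properties treated in \cite{Elek}, and case (b) contains the summable properties treated in \cite{EN}. The next theorem applies, for instance, to planar graphs, outerplanar graphs and $K_t$-minor-free graphs with $t\ge4$.

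\begin{theorem}\label{horizon}
Let $\cP$ be a hereditary summable subclass of a proper minor-closed class. For $0<\eps<1$ it has a one-bit $\eps$-verifier of horizon $O(1/\eps)$.

If $\cP$ contains all outerplanar graphs of maximum degree at most $3$, then every $\eps$-verifier for $\cP$, with any set of labels, has horizon at least $\frac1{4\eps}-\frac54$, and it needs at least two labels when $\eps<\frac13$.
\end{theorem}

\begin{theorem}\label{converse}
For a hereditary summable property $\cP\subset\grd$, the following are equivalent.
\begin{enumerate}
\item $\cP$ is hyperfinite.
\item Every hereditary summable subproperty of $\cP$ is verifiable with one bit.
\item Every hereditary summable subproperty of $\cP$ is verifiable.
\item $\cP$ is verifiable and has at most $n^{o(n)}$ non-isomorphic graphs on $n$ vertices.
\end{enumerate}
\end{theorem}
\noindent
The count in (4) cannot be omitted, since $3$-colorability is verifiable. Also, every verifiable property is summable. Indeed, $\cL_\cV$ is always summable, and a graph lying in $\cP_\eps$ for all $\eps>0$ lies in $\cP$. This gives the characterization stated in the abstract.
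\vi
Positive genus bounds do not define summable properties, as noted in \cite{EN}. To treat them, say that $\cP$ is verifiable \textbf{on connected graphs} if the inclusions $\cP\subset\cL_\cV\subset\cP_\eps$ are required only for connected graphs.

\begin{theorem}\label{connected}
Every hereditary hyperfinite property $\cP\subset\grd$ is verifiable with one bit on connected graphs. The degree bound is needed: the class of all toroidal graphs is not verifiable on connected graphs.
\end{theorem}
\noindent
We do not know whether bounded expansion can be dropped from Theorem~\ref{main}(c), and we prove no analogue of Theorem~\ref{converse} for unbounded degrees.
\vi
Our verifiers all certify a partition of the following kind. An edge is \textbf{cut} by a partition if its ends lie in different parts. Let $\cD_{\eps,R}$ be the class of graphs $G$ having a partition into sets of diameter at most $R$ that cuts at most $\eps|E(G)|$ edges.

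\begin{lemma}\label{reduce}
Let $\cP$ be hereditary and summable, and let $\cV$ be a verifier of horizon $r$ with $\cP\subset\cL_\cV\subset\cD_{\eps,R}$. Then $\cP$ has an $\eps$-verifier with the same labels and with horizon $\max(r,R)$.
\end{lemma}
\begin{proof}
Let each vertex $x$ also check that $G[B_R(x)]\in\cP$. Members of $\cP$ pass this check. In an accepted graph, each part of the partition lies in such a ball and so induces a member of $\cP$. Deleting the cut edges leaves a disjoint union of members of $\cP$.
\end{proof}

\section{Hyperfiniteness and coarse hyperfiniteness}\label{hyper}
\vi
A property $\cP\subset\grd$ is \textbf{hyperfinite} if for every $\eps>0$ there is $K$ such that each $G\in\cP$ has a partition into sets of size at most $K$ that cuts at most $\eps|E(G)|$ edges. The graphs of $\grd$ in a proper minor-closed class form a hyperfinite property \cite{BSS}.

\begin{lemma}\label{few}
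A hyperfinite property $\cP\subset\grd$ has at most $n^{o(n)}$ non-isomorphic graphs on $n$ vertices.
\end{lemma}
\begin{proof}
Fix $\eps$ and the corresponding $K$. Up to isomorphism, there are only polynomially many $n$-vertex graphs with components of size at most $K$. Each $n$-vertex member of $\cP$ arises from one of them by adding at most $\eps dn/2$ edges, and this can be done in at most $n^{\eps dn}$ ways.
\end{proof}
\noindent
For unbounded degrees we control diameters in place of sizes. The \textbf{$t$-components} of a set $X\subset V(G)$ are the classes of the equivalence relation on $X$ generated by $d_G(x,y)\le t$. We call $X$ \textbf{$(t,D)$-bounded} if all its $t$-components have diameter at most $D$. Subsets of a $(t,D)$-bounded set are $(t,D)$-bounded. The condition can be checked with horizon $D+t$: a chain of steps of length at most $t$ that leaves $B_D(x)$ first does so inside $B_{D+t}(x)$.

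\begin{definition}
A property $\cP$ is \textbf{coarsely hyperfinite} if for all $t\ge1$ and $\delta>0$ there are $s\ge1$ and $D$ such that each $G\in\cP$ has $(t,D)$-bounded sets $X_1,\dots,X_s$, with every vertex missing from at most $\delta s$ of them.
\end{definition}
\noindent
Such families with $t=1$ are the certificates of \cite{EN}, and the following averaging step is taken from there.

\begin{lemma}\label{average}
Let $X_1,\dots,X_s\subset A\subset V(G)$ be $(1,R)$-bounded sets, with every vertex of $A$ missing from at most $\delta s$ of them. Then $A$ has a partition into sets of diameter at most $R$ that cuts at most $2\delta|E(G)|$ edges of $G[A]$.
\end{lemma}
\begin{proof}
For some $i$, at most a $2\delta$-fraction of the edges of $G[A]$ have an end outside $X_i$. Take the $1$-components of $X_i$ and the singletons of $A\setminus X_i$.
\end{proof}
\noindent
In particular, if $\cP$ is coarsely hyperfinite, then $\cP\cap\grd$ is hyperfinite for every $d$.
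\vi
A property has \textbf{asymptotic dimension} less than $k$ if for every $T$ there is $D$ such that each of its graphs can be covered by $k$ sets that are $(T,D)$-bounded. The next lemma is a variant of a standard argument; compare \cite{BDLM}.

\begin{lemma}\label{widen}
Let $s,t\ge1$, $\sigma\ge0$ and $T=2(\sigma+st)+t$. Suppose that $X_1,\dots,X_k$ are $(T,D)$-bounded and that every vertex is within distance $\sigma$ of their union. Then there are $(t,D+T)$-bounded sets $Y_1,\dots,Y_s$, with every vertex missing from at most $k$ of them.
\end{lemma}
\begin{proof}
Put $a_j=\sigma+(j-1)t$. Let $Y_j$ consist of the vertices $v$ such that none of the $k$ numbers $d_G(v,X_i)$ lies in $(a_j,a_j+t]$. These intervals are disjoint, so $v$ is missing from at most $k$ of the sets.

For $v\in Y_j$, let $i(v)$ be the least $i$ with $d_G(v,X_i)\le a_j$. If $u,v\in Y_j$ are within distance $t$, then $i(u)=i(v)$, and their nearest points in $X_{i(v)}$ are within distance $2a_j+t\le T$. Hence each $t$-component of $Y_j$ lies within distance $a_j$ of a single $T$-component of some $X_i$.
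\end{proof}
\noindent
Taking $\sigma=0$ and $s=\lceil k/\delta\rceil$ gives the following.

\begin{corollary}\label{asdim}
Properties of bounded asymptotic dimension are coarsely hyperfinite.
\end{corollary}

\section{Property A and coarse hyperfiniteness}\label{propA}
\vi
A class has \textbf{Property A} if for every $\eta>0$ there is $r$ such that each of its graphs carries probability measures $f_x$, supported in $B_r(x)$, with $\|f_x-f_y\|_1\le\eta$ for all edges $xy$. Every hereditary hyperfinite subclass of $\grd$ has Property A \cite{ElekULA}; see also \cite{ET}.
\vi
In a graph with linearly ordered vertices, $z$ is \textbf{weakly $\rho$-reachable} from $x$ if $z$ is the least vertex of some $x$--$z$ path of length at most $\rho$. By \cite{Zhu}, a class has \textbf{bounded expansion} if and only if for every $\rho$ there is $c$ such that each of its graphs has an order in which at most $c$ vertices are weakly $\rho$-reachable from any vertex. Classes of bounded degree have bounded expansion. The next lemma follows the neighbourhood covers of \cite{GKS}.

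\begin{lemma}\label{cover}
Let $\cP$ have bounded expansion. For every $\rho$ there is $c$ such that each $G\in\cP$ has a map $\psi:V(G)\to V(G)$ with $d_G(v,\psi(v))\le\rho$, and a coloring $\chi:V(G)\to[c]$ that is injective on $\psi(B_\rho(x))$ for every $x$.
\end{lemma}
\begin{proof}
Take the order and the constant $c$ for radius $4\rho$. Let $\psi(v)$ be the least vertex of $B_\rho(v)$. Every vertex of $\psi(B_\rho(x))$ is weakly $2\rho$-reachable from $x$. So, of any two such vertices, the smaller is weakly $4\rho$-reachable from the larger. Color greedily in increasing order, avoiding the colors of the weakly $4\rho$-reachable vertices.
\end{proof}

\begin{proposition}\label{Acoarse}
A class with bounded expansion and Property A is coarsely hyperfinite.
\end{proposition}
\begin{proof}
Fix $t$ and $\delta$. Take $\psi_1,c_1$ from Lemma~\ref{cover} for $\rho=t$. Put $\eta=\delta/(c_1(3t+1))$, and take $r$ and $f_x$ from Property A. Then take $\psi_2,c_2,\chi$ from Lemma~\ref{cover} for $\rho=r+2t$, and put $\alpha=\lceil c_2/\eta\rceil$. Let $g_x$ be the image of the measure $f_{\psi_1(x)}$ under $\psi_2$, and let
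$$A_x=\{(z,j)\in V(G)\times[\alpha]\ :\ j\le\lceil\alpha g_x(z)\rceil\}.$$
Suppose that $y\in B_t(x)$. Then $g_x$ and $g_y$ are supported in $\psi_2(B_{r+2t}(x))$, and $\|g_x-g_y\|_1\le3t\eta$. Hence
$$|A_x|\ge\alpha,\qquad |A_x\triangle A_y|\le3t\eta\alpha+c_2\le(3t+1)\eta\alpha,$$
and the elements $(z,j)$ of $A_x\cup A_y$ have distinct codes $(\chi(z),j)$.

We round by min-wise hashing \cite{Broder}. Choose a uniformly random linear order of $[c_2]\times[\alpha]$, and let $z(x)$ be the first coordinate of the element of $A_x$ with the least code. For $y\in B_t(x)$, the probability that $z(y)\ne z(x)$ is at most $|A_x\triangle A_y|/|A_x\cup A_y|\le(3t+1)\eta$. Moreover, $z(y)$ depends on $y$ only through $\psi_1(y)$, which takes at most $c_1$ values on $B_t(x)$. So each vertex lies with probability at least $1-\delta$ in
$$X=\{x\ :\ z\text{ is constant on }B_t(x)\}.$$
The map $z$ is constant on each $t$-component of $X$, and $d_G(x,z(x))\le3t+2r$. Thus $X$ is $(t,6t+4r)$-bounded. The $s=(c_2\alpha)!$ orders give the required sets.
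\end{proof}

\section{Sparse proofs and one-bit proofs}\label{sparse}
\vi
A set is \textbf{$\sigma$-separated} if its points are at pairwise distance greater than $\sigma$. A \textbf{$\sigma$-net} is a maximal $\sigma$-separated set, so every vertex is within distance $\sigma$ of it. The \textbf{support} of a proof with labels $\{0,1,\dots,m\}$ is the set of vertices with nonzero label. The proof is \textbf{sparse} if its support is $(2m+5)$-separated.

\begin{lemma}\label{onebit}
Let $\cV$ be a verifier with labels $\{0,1,\dots,m\}$ and horizon $r$. There is a one-bit verifier $\cV'$ of horizon $r+2m+3$ such that $\cL_{\cV'}\subset\cL_\cV$, and $\cL_{\cV'}$ contains every graph having a sparse proof accepted by $\cV$.
\end{lemma}
\begin{proof}
Each vertex can tell whether its component has diameter at most $2m+2$. If it does, the vertex sees the whole component and accepts exactly when the component is in $\cL_\cV$.

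On the other components, $\cV'$ decodes the marks as follows. A vertex $y$ receives the label $i\in[m]$ if $y$ is marked, has no marked neighbour, and $B_{m+2}(y)$ contains exactly $i+2$ marked vertices. Every other vertex receives $0$. Then $\cV'$ runs $\cV$ on the decoded labels. Clearly $\cL_{\cV'}\subset\cL_\cV$.

Now take a sparse proof accepted by $\cV$, and a vertex $p$ with label $i\ge1$ in a component of diameter greater than $2m+2$. There is a shortest path $p=v_0,v_1,\dots,v_{m+2}$. Mark $v_0$ and $v_2,\dots,v_{i+2}$. Marks made for different support points are not adjacent, and $B_{m+2}(p)$ contains only the marks made for $p$. So the marked vertices with no marked neighbour are exactly the support points, and the decoding returns the given proof.
\end{proof}
\noindent
The spacing in this lemma grows with the number of labels. To use it, we must fix the number of labels \emph{before} the spacing is chosen.

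\section{Hyperfiniteness and the one-bit schemes}\label{bounded}
\vi
In this section $\cP\subset\grd$ is hereditary and hyperfinite, and $N_r=N^d_r$. We show that three labels on an arbitrarily thin net certify a good partition.

\begin{lemma}\label{folner}
For all $t\ge1$ and $\delta>0$ there is $K$ with the following property. If $G\in\cP$ and $\emptyset\ne U\subset V(G)$, then there is a nonempty set $C\subset U$ of size at most $K$, forming a single $t$-component, such that at most $\delta|C|$ points of $C$ are within distance $t$ of $U\setminus C$.
\end{lemma}
\begin{proof}
Take $K$ from hyperfiniteness for $\eta=\delta/(2dN_t^2)$. The graph $F=G[B_t(U)]$ is in $\cP$ and has at most $dN_t|U|$ edges. Partition $V(F)$ into sets of size at most $K$, cutting at most $\eta dN_t|U|$ edges. Intersect each part with $U$ and split the intersection into its $t$-components. This partitions $U$ into classes.

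Suppose that two points in different classes are within distance $t$. Then they lie in different parts, and a shortest path between them lies in $F$ and uses a cut edge. At most $2\eta dN_t^2|U|=\delta|U|$ points are within distance $t$ of an end of a cut edge. By averaging, some class $C$ contains at most $\delta|C|$ of them.
\end{proof}

\begin{proposition}\label{threelabels}
For all $0<\eps<1$ and $\sigma\ge1$ there are $R$ and a verifier $\cV$ with labels $\{0,1,2\}$ such that
\begin{itemize}
\item $\cL_\cV\subset\cD_{\eps,R}\cap\grd$;
\item for every $G\in\cP$ and every $\sigma$-net $\Lambda$ of $G$, some proof supported in $\Lambda$ is accepted by $\cV$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $t=2\sigma+1$ and $\delta=\eps/(2dN_{\sigma+t})$, and take $K$ from Lemma~\ref{folner}. Let $X$ be the support of the proof and let $Z\subset X$ be the set of vertices with label $2$. The verifier checks that all degrees are at most $d$ and that
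\begin{enumerate}
\item[(V1)] every $t$-component $C$ of $X$ satisfies $|C|\le K$ and $|C\cap Z|\le\delta|C|$;
\item[(V2)] every vertex is within distance $\sigma$ of $X$ or within distance $\sigma+t$ of $Z$.
\end{enumerate}
Both conditions can be checked with bounded horizon.

Suppose that a proof on $G$ is accepted. A $t$-component meeting $Z$ has at least two points, so it contains no isolated vertex of $G$. Hence (V1) gives $|Z|\le2\delta|E(G)|$. By (V2), the set $Y=V(G)\setminus B_\sigma(X)$ has at most $N_{\sigma+t}|Z|$ vertices. The sets $B_\sigma(C)$, for the $t$-components $C$ of $X$, are pairwise disjoint and non-adjacent. They have diameter at most $R=Kt+2\sigma$. Together with the singletons of $Y$ they form a partition cutting at most $d|Y|\le\eps|E(G)|$ edges.

Now let $G\in\cP$ and put $U_1=\Lambda$. While $U_i\ne\emptyset$, choose $C_i\subset U_i$ by Lemma~\ref{folner}. Give label $2$ to the points of $C_i$ within distance $t$ of $U_i\setminus C_i$, and label $1$ to the other points of $C_i$. Put $U_{i+1}=U_i\setminus B_t(C_i)$. All remaining vertices get label $0$.

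Different sets $C_i$ are at distance greater than $t$. So they are the $t$-components of $X$, and (V1) holds. A point of $\Lambda\setminus X$ lies in $(U_i\setminus C_i)\cap B_t(C_i)$ for some $i$, hence within distance $t$ of $Z$. Every vertex is within distance $\sigma$ of $\Lambda$, so (V2) holds.
\end{proof}
\noindent
Taking $\sigma=9$ and applying Lemma~\ref{onebit} with $m=2$, we obtain the following.

\begin{corollary}\label{bddcor}
For every $\eps>0$ there are $R$ and a one-bit verifier $\cV$ with $\cP\subset\cL_\cV\subset\cD_{\eps,R}$.
\end{corollary}

\section{Coarse hyperfiniteness and the one-bit schemes}\label{large}
\vi
A vertex of large degree can store a long label in the number of its marked neighbours. Away from such vertices, Corollary~\ref{bddcor} applies. We combine these two kinds of certificate.

\begin{proposition}\label{general}
Let $\cP$ be hereditary and coarsely hyperfinite. For every $\eps>0$ there are $R$ and a one-bit verifier $\cV$ with $\cP\subset\cL_\cV\subset\cD_{\eps,R}$.
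\end{proposition}
\begin{proof}
Put $\eta=\eps/4$, $k=\lceil1/\eta\rceil+1$ and $t=2k+9$. Take $s$ and $D$ from coarse hyperfiniteness for the parameters $t+2$ and $\eta$. Put $\Delta=2^s$, and number the subsets of $[s]$ from $1$ to $\Delta$.

A \textbf{hub} is a vertex of degree at least $\Delta$. Let $A$ be the set of vertices within distance $k$ of a hub, and let $B$ be the set of vertices at distance at least $3$ from all hubs. The class $\cP\cap Gr_\Delta$ is hereditary and hyperfinite. Let $\cV_0$ and $R_0$ be given by Corollary~\ref{bddcor} for this class and the error $\eta$.

A marked hub $y$ \textbf{reads} the $j$-th subset of $[s]$ if $B_2(y)$ contains exactly $j+1$ marked vertices. Let $X'_i$ be the set of marked hubs reading a set that contains $i$. The verifier checks that
\begin{enumerate}
\item[(W1)] every hub is within distance $4$ of a marked hub, and every marked hub reads a set of size at least $(1-\eta)s$;
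\item[(W2)] every $X'_i$ is $(t,D+2)$-bounded;
\item[(W3)] $\cV_0$ accepts the marks on $G[B]$.
\end{enumerate}
These conditions can be checked with bounded horizon.

Let $G\in\cP$, with its $(t+2,D)$-bounded sets $X_1,\dots,X_s$. Since $G[B]\in\cP\cap Gr_\Delta$, we can mark $B$ so that (W3) holds. Choose a maximal $4$-separated set of hubs. For each hub $p$ in it, mark $p$ and exactly $j$ of its neighbours, where $j$ is the number of the set $I(p)=\{i:p\in X_i\}$. These stars are at distance at least $3$ from one another, and they avoid $B$. Every marked hub lies in the star of some $p$ and reads $I(p)$. This gives (W1). It also gives $X'_i\subset B_1(X_i)$, and hence (W2).

Conversely, suppose that a proof on some graph $G$ is accepted. For each $v\in A$ choose a marked hub $p(v)$ within distance $k+4$, and put $Y_i=\{v\in A:p(v)\in X_i'\}$. If $u$ and $v$ are adjacent, then $d_G(p(u),p(v))\le t$. So $Y_i$ is $(1,R_1)$-bounded, where $R_1=D+2k+10$. By (W1) and Lemma~\ref{average}, $A$ has a partition into sets of diameter at most $R_1$ cutting at most $2\eta|E(G)|$ edges of $G[A]$. By (W3), $B$ has a partition into sets of diameter at most $R_0$ cutting at most $\eta|E(G)|$ edges of $G[B]$.

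For some $j\in\{2,\dots,k\}$, at most $\eta|E(G)|$ edges join a vertex at distance $j$ from the set of hubs to a vertex at distance $j+1$. Use the first partition on the vertices at distance at most $j$, and the second on the rest. This shows that $G\in\cD_{\eps,R}$ with $R=\max(R_0,R_1)$.
\end{proof}

\section{Failure of hyperfiniteness implies large girth}\label{girth}
\vi
We now turn to the converse. The \textbf{quotient} of a graph by a partition is the simple graph whose vertices are the parts, two parts being adjacent when some edge joins them. Call a nonempty graph $H$ an \textbf{$(L,g)$-obstruction} if it has a partition into connected sets of size at most $L$ whose quotient $\Gamma$ has girth greater than $g$ and satisfies $|E(\Gamma)|\ge2|V(\Gamma)|$.

\begin{proposition}\label{obstruction}
If $\cP\subset\grd$ is hereditary and not hyperfinite, then there is $L$ such that $\cP$ contains an $(L,g)$-obstruction for every $g\ge2$.
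\end{proposition}
\noindent
The point is that $L$ does not depend on $g$. We begin with a standard consequence of Cheeger's inequality. For $G\in\grd$ define a symmetric stochastic matrix $M$ by $M(x,y)=\frac1{2d}$ for edges $xy$, by $M(x,x)=1-\frac{\deg x}{2d}$, and by $0$ elsewhere.

\begin{lemma}\label{heat}
Under the hypothesis of Proposition~\ref{obstruction} there is $0<\lambda<1$ such that, for every $J$, some nonempty $G\in\cP$ satisfies $M^j(x,y)\le\lambda^j$ for all vertices $x,y$ and all $j\le J$.
\end{lemma}
\begin{proof}
Suppose that for every $h>0$ there is $K$ such that each nonempty graph in $\cP$ has a set $S$ with $|S|\le K$ and fewer than $h|S|$ outgoing edges. Set the isolated vertices of $G\in\cP$ aside and remove such sets repeatedly. This cuts at most $2h|E(G)|$ edges, so $\cP$ would be hyperfinite.

Hence there is $0<h\le1$ such that, for every $K$, some nonempty $G\in\cP$ has at least $h|S|$ edges leaving each set $S$ of size at most $K$. Take $K=N^d_J$. Let $f$ be a real function supported on at most $K$ vertices. Integrating over the level sets of $f^2$ and applying the Cauchy--Schwarz inequality, we get
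$$h\|f\|_2^2\le\sum_{xy\in E(G)}|f(x)^2-f(y)^2|\le\sqrt{2d}\,\|f\|_2\Big(\sum_{xy\in E(G)}(f(x)-f(y))^2\Big)^{1/2}.$$
Therefore $0\le\langle f,Mf\rangle\le\lambda\|f\|_2^2$, where $\lambda=1-h^2/(4d^2)$. So the principal submatrix of $M$ on $B_J(x)$ has norm at most $\lambda$. Walks of length $j\le J$ from $x$ stay in this ball, and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{obstruction}]
Let $\ell$ be a large odd integer, and put $\theta=\ell^{-3}$ and $a=3/\theta$. Below, $o(1)$ denotes a quantity tending to $0$ as $\ell\to\infty$, at a rate depending only on $d$ and $\lambda$. Thus $\ell$ can be fixed independently of $g$. Take $G$ from Lemma~\ref{heat} with $J=g\ell$, and let $n=|V(G)|$.

\vi\emph{The random construction.}
A \emph{walk} is a sequence $w=(x_0,\dots,x_\ell)$ with positive weight $\pi(w)=\prod_{i=1}^\ell M(x_{i-1},x_i)$. For fixed $i$ and $x$, the walks with $x_i=x$ have total weight $1$. We say that the position $i$ of $w$ is \emph{owned} by $x_0$ if $i<\ell/2$, and by $x_\ell$ otherwise.

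Put each vertex into a set $Z$ with probability $\theta$, and select each walk $w$ with probability $a\pi(w)$, all independently. For large $\ell$ this is possible, since $a\pi(w)\le3\ell^3\lambda^\ell$. A walk is \emph{active} if it is selected and its ends are distinct vertices of $Z$. Let $\Gamma_0$ be the multigraph on $Z$ with one edge for each active walk. The expected size of $Z$ is $\theta n$, and the expected number of edges is
$$a\theta^2(n-\tr M^\ell)\ge3\theta n(1-\lambda^\ell)=(3-o(1))\theta n.$$

\vi\emph{Short cycles.}
The expected number of selected walks with two given distinct ends $u,v$ is $2aM^\ell(u,v)$. So the expected number of cycles of $\Gamma_0$ of length between $2$ and $g$ is at most
$$\sum_{k=2}^g(2a\theta)^k\tr M^{k\ell}\le n\sum_{k\ge2}(6\lambda^\ell)^k=o(1)\,\theta n.$$

\vi\emph{Conflicts.}
Consider two active walks $w=(x_i)$ and $w'=(x'_i)$ with at most one common end. They \emph{conflict} if $d_G(x_i,x'_{i'})\le1$ for some positions $i,i'$ having different owners. The expected number of conflicting pairs with no common end is at most
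$$a^2\theta^4(\ell+1)^2(d+1)n=9(d+1)(\ell+1)^2\theta\cdot\theta n=o(1)\,\theta n.$$
If the walks have a common end $u$, reverse them if necessary so that both start at $u$. Reversal preserves weights and ownership. The owners differ, so $\max(i,i')>\ell/2$, and therefore
$$\sum_{x,y\,:\,d_G(x,y)\le1}M^i(u,x)M^{i'}(u,y)\le(d+1)\lambda^{\ell/2}.$$
Thus the expected number of conflicting pairs with a common end is at most
$$4a^2\theta^3(\ell+1)^2(d+1)\lambda^{\ell/2}n=36(d+1)(\ell+1)^2\lambda^{\ell/2}\cdot\theta n=o(1)\,\theta n.$$

\vi\emph{The induced subgraph.}
Fix $\ell$ large enough. By linearity of expectation, in some outcome the number of active walks exceeds the sum of $2|Z|$, the number of short cycles and the number of conflicting pairs. Delete one walk from each short cycle and from each conflicting pair, and discard the isolated vertices. What remains is a nonempty simple graph $\Gamma$ of girth greater than $g$ with $|E(\Gamma)|\ge2|V(\Gamma)|$.

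From each remaining walk, erase loops to obtain a subsequence that is a path and still uses the positions $0$ and $\ell$. An initial segment of this path is owned by one end, and the rest by the other. For $u\in V(\Gamma)$, let $S_u$ be the union of the segments owned by $u$. It is a connected subset of $B_\ell(u)$.

Suppose that $u\ne v$, and that $x\in S_u$ and $y\in S_v$ are equal or adjacent. As there are no conflicts, the segments containing them belong to the same path. Hence $x\ne y$ and $uv\in E(\Gamma)$. Conversely, each edge $uv$ of $\Gamma$ gives an edge between $S_u$ and $S_v$. So the sets $S_u$ partition the vertex set of $H=G[\bigcup_uS_u]\in\cP$, with quotient $\Gamma$. Take $L=N^d_\ell$.
\end{proof}

\section{Lifts and the proof labeling schemes}\label{lifts}
\vi
Our lower bounds use coverings, as is usual for anonymous networks \cite{Angluin}. Let $H$ have a partition into sets $S_u$ with quotient $\Gamma$. For each edge $uv$ of $\Gamma$ choose a permutation $\tau_{uv}$ of $[q]$, with $\tau_{vu}=\tau_{uv}^{-1}$, and let $\tau_{uu}$ be the identity. The resulting \textbf{$q$-lift} of $H$ over $\Gamma$ has vertex set $V(H)\times[q]$. For each edge $xy$ of $H$ with $x\in S_u$ and $y\in S_v$, it has the edges joining $(x,i)$ to $(y,\tau_{uv}(i))$ for $i\in[q]$.

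\begin{lemma}\label{lift}
If $\cV$ has horizon $r$, $H\in\cL_\cV$ and $\Gamma$ has girth greater than $2r+1$, then every lift of $H$ over $\Gamma$ is in $\cL_\cV$.
\end{lemma}
\begin{proof}
Give $(x,i)$ the label of $x$. Let $x\in S_u$, and let $U$ be the union of the parts within distance $r$ of $u$ in $\Gamma$. These parts induce a tree in $\Gamma$, so the lift induces $q$ disjoint copies of $H[U]$ on $U\times[q]$. Since $B_r(x)\subset U$, the labeled balls of radius $r$ around $x$ and $(x,i)$ are isomorphic.
\end{proof}

\begin{proposition}\label{many}
For each $(L,g)$-obstruction $H\in\grd$ there is $n_0$ with the following property. Suppose that a property $\cP'$ contains $H$ and has a $\frac1{2dL}$-verifier of horizon $r$, where $2r+1\le g$. Then for every multiple $n\ge n_0$ of $|V(H)|$, the property $\cP'$ has at least $n^{n/(3L)}$ non-isomorphic graphs on $n$ vertices.
\end{proposition}
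\begin{proof}
Let $\nu=|V(H)|$ and $n=q\nu$. There are $(q!)^{|E(\Gamma)|}$ distinct $q$-lifts of $H$ over $\Gamma$. We bound the number of them isomorphic to a given graph $Y$ by counting the isomorphisms $V(Y)\to V(H)\times[q]$ from $Y$ to a lift. The first coordinate can be chosen in at most $\nu^n$ ways. Given this choice, the preimage of each connected set $S_u$ must have $q$ components, and the second coordinate numbers these components. This leaves at most $(q!)^{|V(\Gamma)|}$ choices.

Since $|E(\Gamma)|-|V(\Gamma)|\ge|V(\Gamma)|\ge\nu/L$, the lifts fall into at least
$$(q!)^{\nu/L}\nu^{-n}=n^{(1-o(1))n/L}$$
isomorphism classes, as $q\to\infty$. By Lemma~\ref{lift}, each lift can be turned into a member of $\cP'$ by at most $\frac1{2dL}\cdot\frac{dn}2=\frac n{4L}$ changes. At most $n^{n/(2L)}$ graphs are within this many changes of a given graph. So $\cP'$ has at least $n^{(1/2-o(1))n/L}$ non-isomorphic graphs on $n$ vertices. The error term does not depend on $\cP'$ or on the verifier.
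\end{proof}

\section{The Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
The first statement follows from Proposition~\ref{general} and Lemma~\ref{reduce}. The properties in (b) and (c) are coarsely hyperfinite by Corollary~\ref{asdim} and Proposition~\ref{Acoarse}. Case (a) is contained in (c) by \cite{ElekULA}. It also follows directly from Corollary~\ref{bddcor} and Lemma~\ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{horizon}]
Let $\cP\subset\cM$, where $\cM$ is a proper minor-closed class. By \cite{Distel,Liu}, $\cM$ has Assouad--Nagata dimension at most $2$. That is, there is an integer $c$ such that, for every $T\ge1$, each graph in $\cM$ has a $3$-coloring whose color classes are $(T,cT)$-bounded.

Put $\sigma=11$, $s=\lceil6/\eps\rceil$ and $T=2(\sigma+s)+1$. Use the labels $\{0,1,2,3\}$. The verifier checks that each nonzero label class is $(T,cT)$-bounded and that every vertex is within distance $\sigma$ of the support. Its horizon is $R=(c+1)T=O(1/\eps)$. By Lemma~\ref{widen} with $t=1$ and Lemma~\ref{average}, every accepted graph is in $\cD_{\eps,R}$. For $G\in\cP$, restricting the $3$-coloring to a $\sigma$-net gives an accepted sparse proof. Lemmas~\ref{onebit} and~\ref{reduce} now give the upper bound.

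For the lower bounds, let $\cV$ be an $\eps$-verifier of horizon $r$. We claim that if $\cL_\cV$ contains graphs $F\in Gr_3$ of arbitrarily large girth with $|V(F)|=\beta|E(F)|$, then $\eps\ge1-\beta$. Fix $\eta>0$, take $K$ from the hyperfiniteness of $\cM\cap Gr_3$, and choose such an $F$ of girth greater than $K$. Since $F\in\cP_\eps$ and $\cM$ is monotone, deleting at most $\eps|E(F)|$ edges puts $F$ in $\cM$. Deleting at most $\eta|E(F)|$ further edges leaves components of size at most $K$, hence a forest. So $1-\eps-\eta\le\beta$, and the claim follows.

Let $H$ consist of two disjoint cycles of length $2r+2$ joined by an edge. It is in $\cP$ and has $4r+4$ vertices and $4r+5$ edges. Partition it into singletons. Since free groups are residually finite, $H$ has lifts of arbitrarily large girth, and these lie in $\cL_\cV$ by Lemma~\ref{lift}. The claim gives $\eps\ge1/(4r+5)$, which is the bound on $r$.

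Finally, suppose that $\cV$ has only one label. It accepts every tree in $Gr_3$, and hence every cubic graph of girth greater than $2r+1$. The claim with $\beta=2/3$ gives $\eps\ge1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
By Theorem~\ref{main} and Lemma~\ref{few}, (1) implies (2) and (4). Clearly (2) implies (3). Suppose now that $\cP$ is not hyperfinite, and take $L$ from Proposition~\ref{obstruction}. If $\cP$ is verifiable, then Proposition~\ref{many} gives it at least $n^{n/(3L)}$ graphs for infinitely many $n$. So (4) fails.

It remains to find a subproperty violating (3). Call a graph \emph{tree-like} if it has a partition into sets of size at most $L$ whose quotient is a forest. Let $\cF_k$ consist of the graphs in $\grd$ each of whose components is tree-like or has at most $k$ vertices. Forests of maximum degree at most $dL$ form a hyperfinite class, so each $\cF_k$ is hyperfinite.

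We choose graphs $H_i\in\cP$ and integers $n_i$ recursively. Let $H_i$ be an $(L,g_i)$-obstruction with $g_i\ge2i+1$, and with $g_i\ge n_{i-1}$ if $i>1$. Put $\nu_i=|V(H_i)|$. Let $n_i$ be a multiple of $\nu_i$ so large that Proposition~\ref{many} applies to $H_i$ and $n_i$, and that $\cF_{\nu_i}$ has fewer than $n_i^{n_i/(3L)}$ non-isomorphic graphs on $n_i$ vertices. The latter is possible by Lemma~\ref{few}. Note that $\nu_{i+1}>g_{i+1}\ge n_i\ge\nu_i$.

Let $\cP'\subset\cP$ consist of all disjoint unions of induced subgraphs of the graphs $H_j$. It is hereditary and summable. For $j>i$, a subgraph of $H_j$ on at most $n_i$ vertices meets at most $g_j$ parts, so it is tree-like. For $j\le i$, the graph $H_j$ has at most $\nu_i$ vertices. Hence all $n_i$-vertex members of $\cP'$ lie in $\cF_{\nu_i}$. A $\frac1{2dL}$-verifier for $\cP'$ of horizon $r$ would therefore contradict Proposition~\ref{many} for $H_r$ and $n_r$.
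\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
Fix $0<\eps<1$, put $\eta=\eps/3$, and take $K$ from the hyperfiniteness of $\cP$ for $\eta$. Let $\cT$ be the finite set of isomorphism types of connected graphs in $\grd$ with at most $K$ vertices. Call $\cS\subset\cT$ \emph{free} if every disjoint union of members of $\cS$, with repetitions allowed, is in $\cP$. For each non-free set fix a union that is not in $\cP$, and let $\mu$ bound the multiplicities in these finitely many unions.

In a graph of $\grd$, a connected induced subgraph with at most $K$ vertices meets or is adjacent to only boundedly many others. By greedy selection there is therefore a constant $\mu'$ with the following property. If $G\in\grd$ has at least $\mu'$ induced copies of each member of $\cS$, then it has an induced subgraph consisting of $\mu$ disjoint copies of each. So for $G\in\cP$, the set $\cS(G)$ of types with at least $\mu'$ induced copies in $G$ is free.

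A vertex is \emph{$\cS$-bad} if it lies in an induced copy of a member of $\cT\setminus\cS$. The number of $\cS(G)$-bad vertices of $G$ is at most $b=K\mu'|\cT|$. Fix an integer $\rho\ge\max(\mu',2db/\eta)$.

The nonzero labels are the pairs $(\cS,i)$ with $\cS\subset\cT$ and $i\in\{0,1,2\}$. Their number is $m=3\cdot2^{|\cT|}$. Only now do we put $\sigma=2m+5$ and take $\cV$ and $R$ from Proposition~\ref{threelabels} for $\eta$ and $\sigma$. If a connected graph has at most $\rho$ vertices, then every vertex sees the whole graph and accepts exactly when it is in $\cP$. Otherwise the verifier checks that
\begin{enumerate}
\item[(U1)] $\cV$ accepts the second coordinates, taken to be $0$ off the support, and $G[B_R(x)]\in\cP$ for every $x$;
\item[(U2)] every vertex is within distance $\sigma$ of the support, support points within distance $2\sigma+1$ carry the same set $\cS$, and this set is free and contains $K_1$;
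\item[(U3)] every ball of radius $2\rho$ contains at most $b$ vertices that are $\cS$-bad.
\end{enumerate}
By connectivity, (U2) forces the same $\cS$ throughout the graph.

A connected graph $G\in\cP$ with more than $\rho$ vertices has an accepted sparse proof. Indeed, write $\cS(G)$ on all points of a $\sigma$-net, together with the proof from Proposition~\ref{threelabels}. For smaller graphs the zero proof is accepted.

Conversely, let $G$ be connected and accepted, with more than $\rho$ vertices. By (U1), we can cut at most $\eta|E(G)|$ edges to obtain parts that induce members of $\cP$. Cutting at most $\eta|E(G)|$ more, we obtain parts of size at most $K$. Take a maximal $2\rho$-separated set of $\cS$-bad vertices. The balls of radius $\rho$ around its points are disjoint, and each has more than $\rho$ vertices. By (U3) there are at most $b|V(G)|/\rho$ bad vertices, so at most $2db|E(G)|/\rho\le\eta|E(G)|$ edges meet them.

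Delete these edges and all the cut edges. Each remaining component is a single vertex, or a connected induced subgraph of $G$ with at most $K$ vertices, none of them bad. So it belongs to $\cS$. As $\cS$ is free, $G\in\cP_\eps$. Lemma~\ref{onebit} converts this verifier into a one-bit verifier.

For the last statement, consider a verifier of horizon $r$ accepting all connected toroidal graphs, and let $k=4r+4$. Let $W$ be obtained from $K_{3,3}$ by replacing each edge with $k$ internally disjoint paths of length $2$. Identify a vertex of $W$ with a vertex of a cycle of length $2r+2$. The resulting graph is connected and toroidal. Partition it into $V(W)$ and singletons, so that the quotient is the cycle. Its connected $2$-lift is accepted by Lemma~\ref{lift}, has $37k$ edges, and contains two disjoint copies of $W$. After fewer than $k$ changes it still contains two disjoint subdivisions of $K_{3,3}$, so its genus is at least $2$. Thus the verifier has error at least $1/37$.
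\end{proof}

\end{document}
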